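# Resolution into standing bubbles and the amplitude law for base pair opening in a protein-DNA system in a viscous medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study base pair opening in the protein-DNA model of Vasumathi and Daniel, in which a Schrödinger field for the bases is coupled to two acoustic fields. The solvent exerts Stokes friction of arbitrary positive strength on the acoustic fields, and the base excitation may also be lost at a rate $\gamma$. Earlier treatments follow one soliton of a reduced equation by formal perturbation theory. We treat the coupled equations rigorously, for every initial state of finite energy. For $\gamma=0$, every solution resolves into bubbles and a uniformly vanishing remainder. Each amplitude converges, each velocity tends to zero, and a bubble survives if the energy is negative. For $\gamma>0$, all amplitudes obey the law $e^{-2\gamma t}$ to any prescribed accuracy, between rearrangements whose number and duration are bounded independently of $\gamma$. The main step is an estimate that bounds the transfer of excitation across a spectral gap by the dissipation.

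## I. Introduction

Transcription requires a protein to separate the two strands of DNA over a short region, called a bubble. Such openings have been observed in polymerase-promoter complexes [1] and during unwinding by helicases [2]. Englander et al. [3] proposed to describe them as solitons, and the idea was developed in the rotator models of Yomosa [4] and of Takeno and Homma [5]. Since these processes take place in water, a basic question is what viscosity does to a bubble.

Vasumathi and Daniel [6] coupled the rotation of the bases to the vibrations of the hydrogen atoms and of a protein chain. They reduced the equations to the nonlinear Schrödinger (NLS) equation by a travelling wave assumption and then added a loss term. First order perturbation theory, in the manner of Kodama and Ablowitz [7], gave one soliton with amplitude $\eta_0e^{-2\gamma t}$ and constant velocity. Pavón-Torres et al. [8] recently extended this calculation to a cubic-quintic equation. For molecular chains, Davydov and Eremko [9] let friction act on the molecules instead, and obtained the deceleration of one soliton by the method of slowly varying coefficients. All these treatments are formal and start from a single soliton.

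Before reduction, the equations of Ref. [6] form a Zakharov system with two sound speeds. For the undamped Zakharov system on the line, Wu [10] and Ohta [11] proved orbital stability of solitary waves, Rialland [12] constructed multi-solitons, and Martel and Rialland [13] excluded internal modes of small solitons. Global attractors are known on the torus when both fields are damped [14]. The closest results for arbitrary data concern the damped Klein-Gordon equation. There Feireisl [15] obtained a decomposition into solitons along sequences of times, and Côte, Martel and Yuan [16] proved full resolution in one dimension.

In that equation the soliton has a fixed size and the radiation is damped. In the present problem bubbles of every amplitude are stationary, and friction conserves the total excitation. A bubble could therefore exchange excitation with other bubbles and with radiation indefinitely. We prove that this exchange is controlled by the dissipation. As a result, the amplitude law of Ref. [6] extends to every bubble of every finite energy solution, while the constant velocity is replaced by rest (Theorem 1). Without loss, the solution resolves into bubbles with limiting amplitudes (Theorem 2). To our knowledge neither statement was known, even for one acoustic field.

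The paper is organized as follows. Section II presents the model and Section III the dynamical equations. In Section IV we show that bubbles form whenever the dissipation is small, following the compactness strategy of Refs. [15,17]. Section V contains the estimate on the transfer of excitation. The effect of viscosity is deduced in Section VI, and Section VII concludes the paper.

## II. Model Hamiltonian for protein-DNA interaction in a viscous medium

Let $u$ be the excitation amplitude of the bases on one strand. As in Ref. [6], the complementary strand carries $-u$. Let $X$ and $y$ be the displacements of the hydrogen atoms and of the peptide units. The continuum equations of Ref. [6] are generated by

$$
\mathcal H=\int\Big[|u_z|^2-(2\alpha_1X_z+\alpha_2y_z)|u|^2+\tfrac14\big(m_1X_t^2+k_1X_z^2+m_2y_t^2+k_2y_z^2\big)\Big]dz, \tag{1}
$$

where $m_j,k_j>0$ and $\alpha_j\ne0$. The solvent exerts a Stokes force on the moving masses, as in Ref. [9]. We also retain the loss term of Ref. [6]. This gives

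$$
\begin{aligned}
iu_t+u_{zz}+(2\alpha_1X_z+\alpha_2y_z)u&=-i\gamma u,\\
m_1(X_{tt}+\nu_1X_t)-k_1X_{zz}&=-4\alpha_1(|u|^2)_z,\\
m_2(y_{tt}+\nu_2y_t)-k_2y_{zz}&=-2\alpha_2(|u|^2)_z .
\end{aligned}\tag{2}
$$

The friction coefficients $\nu_1,\nu_2>0$ are fixed and arbitrary, and $0\le\gamma\le1$.

## III. The dynamical equations

Put

$$
g=\frac{4\alpha_1^2}{k_1}+\frac{\alpha_2^2}{k_2},\qquad b_1=\frac{4\alpha_1^2}{k_1g},\qquad b_2=1-b_1,\qquad v_j^2=\frac{k_j}{m_j}.
$$

Define $U=\sqrt g\,u$, $(n_1,p_1)=-2\alpha_1(X_z,X_t)$ and $(n_2,p_2)=-\alpha_2(y_z,y_t)$. With $\rho=|U|^2$, $n=n_1+n_2$ and the stresses $w_j=n_j+2b_j\rho$, Eqs. (2) become

$$
iU_t=H(t)U-i\gamma U,\qquad \partial_tn_j=\partial_zp_j,\qquad \partial_tp_j+\nu_jp_j=v_j^2\partial_zw_j, \tag{3}
$$

where $H(t)=-\partial_z^2+n(t,z)$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$ and $\langle t\rangle=(1+t^2)^{1/2}$. The energy $E=g\mathcal H$ is

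$$
E=\langle U,HU\rangle+\sum_j\frac{\|n_j\|^2+v_j^{-2}\|p_j\|^2}{4b_j}
=\int(|U_z|^2-\rho^2)\,dz+\sum_j\frac{\|w_j\|^2+v_j^{-2}\|p_j\|^2}{4b_j}. \tag{4}
$$

By a *solution* we mean a weakly continuous, locally bounded distributional solution with values $U\in H^1$, $n_j,p_j\in L^2$, which satisfies

$$
E(t)+\int_0^t\Big[\sum_j\frac{\nu_j\|p_j\|^2}{2b_jv_j^2}+2\gamma\langle U,HU\rangle\Big]dt'\le E(0). \tag{5}
$$

Every solution has $\|U(t)\|^2=Me^{-2\gamma t}$, where $M=\|U(0)\|^2$.

The Gagliardo-Nirenberg inequality shows that $E+C$ controls the squared norms of all the fields, and that $-\langle U,HU\rangle\le C\|n\|^{4/3}\|U\|^2$. Since $\int_0^\infty\gamma\|U\|^2dt\le M/2$, Gronwall's inequality gives

$$
\sup_t\Big[\|U\|_{H^1}+\sum_j(\|n_j\|+\|p_j\|)\Big]+\sum_j\int_0^\infty\|p_j\|^2dt\le C. \tag{6}
$$

The initial state is fixed from now on, with $M>0$. Constants may depend on it and on the material parameters, but not on $\gamma$.

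Global solutions exist by the usual regularization. One smooths $n$ in the first of Eqs. (3), and $\rho$ in the last, with the same even kernel. Then (5) holds with equality for the smoothed energy, and (6) allows passage to the limit. We shall not need uniqueness. The acoustic equations are forced by $\rho_z\in L^\infty_tL^2_z$, so $n_j,p_j\in C_tL^2$ and $n\in C^1_tH^{-1}$.

It is convenient to continue each solution to $t<0$ with $\nu_j=\gamma=0$, which preserves the bound on the norms. Set

$$
d(t)=\|p_1\|+\|p_2\|+\begin{cases}\gamma\|U\|,&t\ge0,\\1,&t<0,\end{cases}
\qquad D(\tau)^2=\int\langle t\rangle^{-3}d(\tau+t)^2dt. \tag{7}
$$

From (6) and this definition, for $\tau\ge0$,

$$
\int_0^\infty D^2d\tau\le C,\qquad D(\tau)\ge\frac{c}{\langle\tau\rangle},\qquad D(\tau+s)\le C\langle s\rangle^{3/2}D(\tau). \tag{8}
$$

The Cauchy-Schwarz inequality gives

$$
\|n(\tau+s)-n(\tau)\|_{H^{-1}}\le\int_{|t|\le|s|}d(\tau+t)\,dt\le C\langle s\rangle^2D(\tau). \tag{9}
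$$

A *quiet sequence* is a sequence of solutions, possibly with different values of $\gamma$, together with times $t_m\ge0$ such that $D(t_m)\to0$. We omit the index on the solutions. By (8), $t_m\to\infty$. Moreover, $t_m+s_m$ is again quiet if $\langle s_m\rangle^3D(t_m)\to0$.

## IV. Solitons, base pair opening and formation of bubbles

A standing bubble is the solution

$$
U=e^{i\eta^2t}Q_\eta(z),\qquad Q_\eta(z)=\eta\,\mathrm{sech}\,\eta z,\qquad n_j=-2b_jQ_\eta^2,\qquad p_j=0
$$

of (3) with $\gamma=0$. It has $\|Q_\eta\|^2=2\eta$ and $E=-2\eta^3/3$. We allow $\eta=0$.

The operator $-\partial_z^2-2Q_\eta^2$ has the single eigenvalue $-\eta^2$, with eigenfunction $Q_\eta$. We therefore measure amplitudes by the negative eigenvalues $-\kappa_k(t)^2$ of $H(t)$. Here $\kappa_1\ge\kappa_2\ge\dots$, and $\kappa_k=0$ if there are fewer than $k$ eigenvalues. These functions are continuous in $t$. If $\kappa_K>\kappa_{K+1}$, let $P_K$ project on the first $K$ normalized real eigenfunctions $\varphi_k$, and put $M_K=\|P_KU\|^2$.

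**Lemma 1.** *Along a quiet sequence, $\|p_j(t_m)\|+\|w_j(t_m)\|\to0$. For any points $x_m$, a subsequence of $U(t_m+t,x_m+z)$ converges locally uniformly to some $e^{i\theta+i\eta^2t}Q_\eta(z-x)$.*

*Proof.* Drop the index $j$. With $J=\mathrm{Im}(\bar UU_z)$, which is bounded in $L^2$, we have $w_t=p_z-4bJ_z-4b\gamma\rho$. Let $\Pi$ project on wave numbers $|\xi|\ge\epsilon$. Then

$$
\frac{d}{dt}\langle p,\partial_z^{-1}\Pi w\rangle=-v^2\|\Pi w\|^2+O(\|p\|/\epsilon).
$$

Integrating against a cutoff in time gives $\int_{|t-t_m|\le1}\|\Pi w\|^2dt\to0$.

Each spatial Fourier mode obeys

$$
\hat n_{tt}+\nu\hat n_t+v^2\xi^2\hat n=-2bv^2\xi^2\hat\rho,\qquad|\hat\rho|\le M.
$$

For $|\xi|<\epsilon<\nu/(2v)$ this oscillator is overdamped, so its Green function is positive with integral $(v\xi)^{-2}$. Hence $|\hat n(t)|\le C(|\hat n(0)|+|\hat p(0)|+M)$. It follows that $\|(1-\Pi)w(t)\|\to0$ as $\epsilon\to0$, uniformly in $t\ge0$ and $\gamma$. Thus the integral of $\|w\|^2+v^{-2}\|p\|^2$ over $|t-t_m|\le1$ tends to zero.

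This quantity is also equicontinuous in time. Indeed, $\|n\|^2+v^{-2}\|p\|^2$ has a bounded derivative, while $n$ and $\rho$ are Lipschitz in $H^{-1}$ and bounded in $L^2$ and $H^1$ respectively. The first assertion follows.

Now restore the notation $n=n_1+n_2$. By (6) and the Arzelà-Ascoli theorem, the translates have a local limit $U\in L_t^\infty H^1$. It solves $iU_t=HU$ with $n=-2|U|^2$, and $n$ is independent of time by (9). The continuity equation gives $J_z=0$, so $J=0$.

If $U\ne0$, choose an interval on which $|U|>0$. There the phase does not depend on $z$, and the equation gives $U=e^{-i\lambda t}U(0)$ for some real $\lambda$. Let $\vartheta\in C_c^\infty(\mathbb R)$ vanish at $\lambda$. Then $F=\vartheta(H)U$ is a convolution of $U$ in time, so it vanishes on that interval for all $t$. It satisfies $F_{zz}=nF-iF_t$, and Bernstein's inequality gives $\sup_t|F_t|\le C\sup_t|F|$ at each $z$. Gronwall's inequality in $z$ yields $F=0$.

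Thus $U(0)$ is an eigenfunction of $H$, and so solves $U''+2|U|^2U=-\lambda U$. The solutions of this equation in $H^1$ are the functions $e^{i\theta}Q_\eta(z-x)$. ∎

**Lemma 2.** *Every quiet sequence has a subsequence with the following properties. The limits $\eta_k=\lim\kappa_k(t_m)$ exist, and $2\sum_k\eta_k\le\liminf\|U(t_m)\|^2$. There are phases $\theta_k$ and centres $z_k^m$, whose mutual distances diverge, such that for all $K$ and $T$*

$$
\limsup_m\sup_{|t|\le T}\Big\|U(t_m+t)-\sum_{k\le K}e^{i\theta_k+i\eta_k^2t}Q_{\eta_k}(\cdot-z_k^m)\Big\|_\infty\le\eta_{K+1}, \tag{10}
$$

$$
\limsup_m\Big\|\rho(t_m)-\sum_{k\le K}Q_{\eta_k}^2(\cdot-z_k^m)\Big\|\le\eta_{K+1}\sqrt M. \tag{11}
$$

*If $\eta_K>\eta_{K+1}$ and $0<a<\eta_K$, then for $k\le K$ and large $m$,*

$$
M_K(t_m)\to2\sum_{l\le K}\eta_l,\qquad|\varphi_k|+|\varphi_k'|\le C\sum_{l\le K}e^{-a|z-z_l^m|}. \tag{12}
$$

*Proof.* Apply Lemma 1 at a maximum point of $|U(t_m)|$, subtract the resulting bubble, and repeat on the remainder. A diagonal subsequence gives amplitudes $\eta_1\ge\eta_2\ge\dots$ and separating centres. Centres of zero amplitude are placed arbitrarily far away. Fatou's lemma gives the bound on $\sum\eta_k$.

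After $K$ steps, every local limit of the remainder is a standing bubble of amplitude at most $\eta_{K+1}$. This proves (10). The remainder tends to zero near the first $K$ centres, and its squared $L^2$ norm is at most $M+o(1)$. This proves (11).

By Lemma 1 and (11), $n(t_m)$ is a sum of $K$ separating wells $-2Q_{\eta_k}^2$ and a potential of $L^2$ norm at most $C\eta_{K+1}+o(1)$. The IMS localization formula [18] shows that the min-max values for the wells converge to $-\eta_1^2,\dots,-\eta_K^2,0,0,\dots$. The remaining potential shifts them by at most a constant times its norm. Letting $K\to\infty$ gives $\kappa_k(t_m)\to\eta_k$.

Suppose that $\eta_K>\eta_{K+1}$. The functions $Q_{\eta_l}(\cdot-z_l^m)$, $l\le K$, are asymptotically orthogonal approximate eigenfunctions. They therefore asymptotically span the range of $P_K$, which gives the limit of $M_K$.

Finally, let $Z=\{z_1^m,\dots,z_K^m\}$. The supremum of $e^{a\,\mathrm{dist}(z,Z)}|\varphi_k|$ is finite for each large $m$, since $\kappa_k>a$. Suppose it is unbounded in $m$, and choose points $x_m$ where half of it is attained. Then $\mathrm{dist}(x_m,Z)\to\infty$ along a subsequence. The functions $\varphi_k(x_m+z)/\varphi_k(x_m)$ have a nonzero local limit $\psi$ with

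$$
|\psi|\le2e^{a|z|},\qquad-\psi''-2Q_\eta^2(z-x)\psi=-\eta_k^2\psi,\qquad0\le\eta\le\eta_{K+1}.
$$

Since $a<\eta_k$, the function $\psi$ decays at both ends. This is impossible, because $\eta<\eta_k$. The bound on $\varphi_k'$ follows from the eigenvalue equation. ∎

## V. Transfer of excitation between bubbles and radiation

The amplitudes in Lemma 2 could depend on the sequence. As in the adiabatic theorem [19], the population $M_K$ changes through the motion of $P_K$. The direct bound on this change is of first order in $d$, which need not be integrable in time. We need a bound of second order.

**Proposition 3.** *Given $K\ge1$ and $\delta>0$, there are $D_0,C>0$ such that $D(\tau)\le D_0$ and $\kappa_K(\tau)-\kappa_{K+1}(\tau)\ge\delta$ imply*

$$
\int_{\tau-1}^{\tau+1}|\dot M_K+2\gamma M_K|\,dt\le CD(\tau)^2. \tag{13}
$$

The mechanism is that a wave of a different frequency makes the density of a bubble oscillate, and friction detects this oscillation. We make this quantitative by an observability argument of the compactness-uniqueness type familiar from control theory [20].

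It suffices to prove (13) along a subsequence of any quiet sequence with gap at least $\delta$, since a sequence of counterexamples would then give a contradiction. We use the subsequence of Lemma 2, write $D=D(t_m)$ and $H=H(t_m)$, and take $m$ large. In this section $\hat F(\omega)=\int e^{i\omega t}F\,dt$ is the Fourier transform in time.

*Step 1: the stationary equation.* Let $(H-\omega)f=F$, where $\omega\ge-s^2$ and $s>0$ is fixed. Put $\beta^2=\max(s^2,\omega)$ and $N_f^2=|f'|^2+\beta^2|f|^2$. Differentiation gives

$$
|N_f'|\le\Big(s\mathbf 1_{\omega<s^2}+\frac{|n|}{2\beta}\Big)N_f+|F|. \tag{14}
$$

Since $\int_x^z|n|\le C|z-x|^{1/2}$, the growth rate of $N_f$ is smaller than any $a>s$. The equation and (14) also bound $N_f(x)$ by a constant times the norm of $\beta|f|+|F|$ in $L^2(x-1,x+1)$. Young's convolution inequality therefore gives

$$
\|e^{-a|z-x|}N_f\|\le C\big(\langle\omega\rangle^{1/2}\|f\|_{L^2(x-1,x+1)}+\|e^{-a|z-x|}F\|\big). \tag{15}
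$$

For $\omega\ge s=1$, the growth factor in (14) is bounded on intervals of length $\sqrt\omega$. Average over such an interval and use $\|N_f\|\le C(\sqrt\omega\|f\|+\|F\|)$. This yields

$$
\|f\|_\infty\le C\omega^{-1/4}(\|f\|+\|F\|). \tag{16}
$$

For $\chi\in C_c^\infty(\mathbb R)$ we deduce the local smoothing estimate (compare Ref. [21])

$$
\sup_z\|\chi(t)(e^{-itH}f_0)(z)\|_{H_t^{3/4}}\le C\|f_0\|_{H^1}. \tag{17}
$$

To see this, apply (16) to $f=\hat\chi(\omega-H)f_0$. The spectral theorem gives $\int\langle\omega\rangle(\|f\|^2+\|F\|^2)d\omega\le C\|f_0\|_{H^1}^2$, which handles $\omega\ge1$. For $\omega\le1$, the norm $\|f\|_{H^1}$ is bounded and decays rapidly as $\omega\to-\infty$.

*Step 2: freezing the potential.* Let $V(t)=e^{-itH}U(t_m)$. The group is uniformly bounded on $H^{\pm1}$, and elements of $H^1$ multiply $H^{-1}$. Duhamel's formula and (9) give

$$
\|V(t)-U(t_m+t)\|_{H^{-1}}+\big\||V(t)|^2-\rho(t_m+t)\big\|_{H^{-1}}\le C\langle t\rangle^3D. \tag{18}
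$$

At time $t_m+t$, Eqs. (3) imply

$$
2b_1\rho_z=v_1^{-2}(\partial_tp_1+\nu_1p_1)-\partial_zn_1(t_m)-\partial_z^2\int_0^tp_1(t_m+t')\,dt'.
$$

Combining this with (9) and (18), we obtain

$$
\partial_z|V|^2=S(z)+A_0+\partial_tA_1+\partial_z^2A_2,\qquad\sum_{i=0}^2\|\langle t\rangle^{-4}A_i\|_{L^2(\mathbb R^2)}\le CD, \tag{19}
$$

where $S$ is independent of time.

We use a weight $h(t)=h_1(t/T)$. Here $h_1>0$ is comparable to $\langle t\rangle^{-4}$, each of its derivatives is bounded by a multiple of $h_1$, and $\hat h_1$ is supported in $[-1,1]$. One may take the convolution of $\langle t\rangle^{-4}$ with a nonnegative Schwartz function having this Fourier support. The large number $T$ is fixed below. Unsubscripted constants in Steps 3 to 5 do not depend on $T$.

*Step 3: the neighbourhood of one bubble.* Fix $l\le K$ and translate $z_l^m$ to the origin. Put $\eta=\eta_l$, $Q=Q_\eta$ and $I=(-1,1)$. By Lemma 2 there are $\Delta>0$ and $\delta_m\to0$ such that all the spectrum of $H$ within $4\Delta$ of $-\eta^2$ lies within $\delta_m$ of it. Let $V^0$ be the corresponding spectral component of $V$, and define

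$$
V^\perp=V-V^0,\qquad q(t)=V^0(t,0)/\eta,\qquad R=V^0-qQ.
$$

Choose a smooth partition of unity $\sum_{r\in\mathbb Z}\chi(t-r)=1$ with compact supports. Let $\tilde\chi\in C_c^\infty$ equal $1$ on the support of $\chi$.

We claim that for each $\epsilon>0$ there is $C_\epsilon$ such that each of the functions $W=V^\perp,\ R,\ |q|^2-1$ satisfies

$$
\sup_{z\in I}\|\tilde\chi(t-r)W\|_{H_t^{2/3}}\le\epsilon+C_\epsilon\langle r\rangle^3D \tag{20}
$$

for all $r$ and all large $m$. By (17), these functions are bounded in $H_t^{3/4}$ on each window. If (20) failed, the left side would exceed $\epsilon$ along a sequence with $\langle r_m\rangle^3D\to0$.

By (18) and Lemma 1, a subsequence of $V(r_m+t,z)$ then converges locally uniformly to a standing bubble. By (9), its potential is $-2Q^2$, so the limit is $e^{i\theta+i\eta^2t}Q$. Now $V^0=\vartheta(H)V$ for a fixed $\vartheta\in C_c^\infty$ equal to $1$ near $-\eta^2$. This is a convolution in time with a Schwartz function, so $V^0$ has the same limit. All three functions $W$ therefore tend to zero uniformly on the window. Interpolation with the $H^{3/4}$ bound gives a contradiction and proves (20).

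Define

$$
\|F\|_*^2=\int_I\|F(\cdot,z)\|_{H_t^{-1/2}}^2dz.
$$

Its square is comparable to $\sum_r\|\chi(t-r)F\|_*^2$, and $H^{2/3}(\mathbb R)$ multiplies $H^{-1/2}(\mathbb R)$. Also $\|\chi(t-r)hV^\perp\|_*\le Ch(r)$ and $\sum_r\langle r\rangle^6h(r)^2<\infty$. Hence (20) gives

$$
\|hWV^\perp\|_*\le C\epsilon\|hV^\perp\|_*+C_{\epsilon,T}D. \tag{21}
$$

The same bound holds with either factor conjugated.

*Step 4: detection by friction.* Put $Y=h\bar qV^\perp$ and $L=H+\eta^2$. Then

$$
h|V|^2=h|V^0|^2+Q(Y+\bar Y)+F_1,\qquad i\partial_tY=LY+F_2,
$$

where

$$
F_1=h\big(2\,\mathrm{Re}\,\bar RV^\perp+|V^\perp|^2\big),\qquad F_2=\big[ih'\bar q+h(i\dot{\bar q}-\eta^2\bar q)\big]V^\perp .
$$

In $C^1(\mathbb R)$ we have $q=O(1)$, $\dot q-i\eta^2q=O(\delta_m)$ and $h'/h=O(1/T)$. Together with (21), this gives

$$
\|F_1\|_*+\|F_2\|_*\le C(\epsilon+T^{-1}+\delta_m)\|hV^\perp\|_*+C_{\epsilon,T}D. \tag{22}
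$$

Take $T\ge1/\Delta$. The time frequencies of $h|V^0|^2$ and $hS$ lie in $|\omega|<2\Delta$. Those of $Y$ lie in $|\omega|>2\Delta$, and are bounded below by a constant $-\Lambda$.

For $\omega\ge2\Delta$, set $f=\hat Y(\omega)$ and $\tilde f=\overline{\hat Y(-\omega)}$. Thus $\tilde f=0$ for $\omega>\Lambda$. By (19),

$$
\begin{gathered}
(L-\omega)f=-\hat F_2(\omega),\qquad(L+\omega)\tilde f=-\overline{\hat F_2(-\omega)},\\
\partial_z\big[Q(f+\tilde f)+\hat F_1\big]=\hat B_0-i\omega\hat B_1+\partial_z^2\hat B_2,
\end{gathered}\tag{23}
$$

where $B_0=hA_0-h'A_1$, $B_1=hA_1$ and $B_2=hA_2$. Each $B_i$ has $L^2$ norm at most $C_TD$.

With all norms taken in $L^2(I)$, we claim that any solution of (23) with $\tilde f=0$ for $\omega>\Lambda$ satisfies

$$
\|f\|+\|\tilde f\|\le Ce(\omega),\qquad e(\omega)=\|\hat F_1(\omega)\|+\sum_\pm\|\hat F_2(\pm\omega)\|+\omega^{1/2}\sum_i\|\hat B_i(\omega)\|. \tag{24}
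$$

The constant is uniform in $\omega\ge2\Delta$ and large $m$. By (14) it suffices to bound

$$
|f(0)|+\omega^{-1/2}|f'(0)|+|\tilde f(0)|+|\tilde f'(0)|
$$

by $Ce(\omega)$. If this fails, there is a sequence for which this quantity equals $1$ while $e\to0$.

Suppose first that $\omega$ stays bounded. The potential converges to $-2Q^2$ in $L^2(I)$. With $L_0=-\partial_z^2+\eta^2-2Q^2$, we obtain a nonzero limiting pair such that

$$
L_0f=\omega f,\qquad L_0\tilde f=-\omega\tilde f,\qquad f+\tilde f=c\cosh\eta z\quad\text{on }I.
$$

Now $L_0\cosh\eta z=-2\eta^2\,\mathrm{sech}\,\eta z$, so $L_0^2\cosh\eta z=0$. Since $L_0^2(f+\tilde f)=\omega^2(f+\tilde f)$, we get $c=0$. Then $\omega(f-\tilde f)=L_0(f+\tilde f)=0$. Both functions vanish, which is a contradiction.

Suppose next that $\omega\to\infty$. Then $\tilde f=0$. With $\xi^2=\omega-\eta^2$, variation of constants gives

$$
f=a_+e^{i\xi z}+a_-e^{-i\xi z}+o(1)
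$$

uniformly on $I$, where $|a_+|+|a_-|$ is bounded and bounded away from zero. Test the last equation of (23) against $\xi^{-1}\psi(z)e^{\mp i\xi z}$, with $0\le\psi\in C_c^\infty(I)$ nonzero. The left side is $\pm ia_\pm\int Q\psi+o(1)$, and the right side is $O(e)$. Thus $a_\pm\to0$, again a contradiction. This proves (24).

Square (24), multiply by $\langle\omega\rangle^{-1}$ and integrate. We get

$$
\|Y\|_*\le C(\|F_1\|_*+\|F_2\|_*)+C_TD.
$$

Finally, $hV^\perp=qY+h(1-|q|^2)V^\perp$. Use (21) and (22), choosing $\epsilon$ small, then $T$ large, then $m$ large. The terms containing the finite quantity $\|hV^\perp\|_*$ on the right are absorbed, and

$$
\|hV^\perp\|_*\le C_TD. \tag{25}
$$

*Step 5: the tails of the bubble.* Choose $\eta_{K+1}<s<a<\eta_K$. With $P_K$ and $\kappa_k$ frozen at $t_m$, put

$$
V^+=(1-P_K)V,\qquad G_k=(H+\kappa_k^2)^{-1}V^+,\quad k\le K,
$$

where the inverse is taken on the range of $1-P_K$. For large $T$, the point $-s^2$ is more than $1/T$ away from the spectrum. Hence $\widehat{hV^+}$ is the restriction of $\widehat{hV^\perp}$ to $\omega\ge-s^2$, and $\|hV^+\|_*\le C_TD$.

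The function $f=\widehat{hG_k}(\omega)$ is supported in the same half-line, where $\omega+\kappa_k^2\ge c\langle\omega\rangle$. It satisfies

$$
(H-\omega)f=-i\,\widehat{h'G_k},\qquad(\omega+\kappa_k^2)f=\widehat{hV^+}+i\,\widehat{h'G_k}.
$$

Insert these equations in (15) and integrate the square over $\omega$. This gives

$$
\big\|he^{-a|z|}(|G_k|+|\partial_zG_k|)\big\|_{L^2(\mathbb R^2)}\le C\|hV^+\|_*+\frac CT\big\|he^{-a|z|}G_k\big\|_{L^2(\mathbb R^2)}.
$$

For large $T$ the last term is absorbed. Fix $T$, and apply this estimate at each of the $K$ centres. The eigenfunction bound in (12) yields

$$
\int_{-1}^1\|\varphi_kG_k(t)\|_{H^1}^2dt\le CD^2. \tag{26}
$$

*Step 6: the flux.* By (9), the gap persists for $|t|\le1$. The resolvent formula shows that $P_K$ is an analytic function of $n\in H^{-1}$ near $n(t_m)$, with values in the bounded operators from $H^{-1}$ to $H^1$. Its derivatives there are uniformly bounded. Thus $M_K$ is Lipschitz, and (3), (9) and (18) give

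$$
\dot M_K+2\gamma M_K=\langle U,\dot P_KU\rangle=\langle V,P_K'[n_t]V\rangle+O(d\,D),
$$

where $P_K'$ is the derivative at $n(t_m)$. First order perturbation theory for the projector gives

$$
|\langle V,P_K'[n_t]V\rangle|\le2\sum_{k\le K}|\langle\varphi_k,V\rangle|\,\Big|\int n_t\varphi_kG_k\,dz\Big|\le Cd\sum_{k\le K}\|\varphi_kG_k\|_{H^1}.
$$

Since $\int_{-1}^1d(t_m+t)^2dt\le CD^2$, estimate (26) proves (13). ∎

## VI. Effect of viscosity

Proposition 3 requires a gap, but amplitudes may coincide and separate again. We overcome this by a maximum principle in the index $K$.

**Proposition 4.** *For any sequence of solutions and times $0\le t_m\le t_m'$ with $\int_{t_m}^{t_m'+1}D^2dt\to0$, and for every $k$,*

$$
\kappa_k(t_m')-e^{-2\gamma(t_m'-t_m)}\kappa_k(t_m)\to0. \tag{27}
$$

*Proof.* By (8), $D\to0$ uniformly on $[t_m,t_m']$. Put $\lambda(t)=e^{2\gamma(t-t_m)}$. If $\lambda(t_m')\to\infty$, then $\|U(t_m')\|\to0$, and both terms in (27) tend to zero by Lemma 2. Passing to subsequences, we may therefore assume $\lambda\le\lambda_*$.

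Let $\sigma_K=\lambda\sum_{k\le K}\kappa_k$, with $\sigma_0=0$. Its second difference in $K$ is $-\lambda(\kappa_K-\kappa_{K+1})\le0$. Lemma 2 gives $\sigma_K\le M/2+o(1)$, uniformly on the interval, for each fixed $K$.

Fix $\epsilon>0$ and an integer $K_*$ with $\epsilon\sqrt{K_*}>M$. Define

$$
\Theta_K=\sigma_K(t_m)+\epsilon\sqrt K,\qquad0\le K\le K_*.
$$

Its second differences are at most $-4\lambda_*\delta$, for some $\delta>0$ independent of $m$. Choose a continuous cutoff $\zeta$, equal to $0$ below $\delta/2$ and to $1$ above $\delta$. Put $\tilde\sigma_0=0$ and

$$
\tilde\sigma_K=\sigma_K+\zeta(\kappa_K-\kappa_{K+1})\Big(\frac{\lambda M_K}{2}-\sigma_K\Big),\qquad\Psi(t)=\max_{0\le K\le K_*}(\tilde\sigma_K-\Theta_K).
$$

These functions are continuous. By (12), $\tilde\sigma_K-\sigma_K\to0$ uniformly. In particular, $\Psi(t_m)=o(1)$.

For large $m$, the index $K_*$ never attains the maximum. If an index $1\le K<K_*$ attains it, comparison of second differences gives

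$$
\lambda(\kappa_K-\kappa_{K+1})\ge4\lambda_*\delta-o(1),
$$

so its gap exceeds $2\delta$. Near any time, $\Psi$ is therefore the maximum of $0$ and finitely many functions $\lambda M_K/2-\Theta_K$ whose gaps exceed $\delta$. It is locally Lipschitz, and

$$
|\dot\Psi|\le\frac{\lambda_*}{2}\sum_{1\le K<K_*}\mathbf 1_{\{\kappa_K-\kappa_{K+1}\ge\delta\}}\,|\dot M_K+2\gamma M_K|.
$$

Cover $[t_m,t_m']$ by unit intervals and apply (13) and (8). We find

$$
\int_{t_m}^{t_m'}|\dot\Psi|\,dt\le C\int_{t_m}^{t_m'+1}D^2dt\to0.
$$

Hence $\sigma_K(t_m')\le\sigma_K(t_m)+\epsilon\sqrt K+o(1)$. Defining $\Theta_K$ at $t_m'$ instead gives the same inequality with the endpoints exchanged. Let $\epsilon\to0$ and subtract the results for $K=k$ and $K=k-1$. ∎

We can now state the amplitude law.

**Theorem 1.** *Fix any initial state of finite energy and any $\nu_1,\nu_2>0$. Let $\epsilon>0$ and $K=\lceil M/\epsilon\rceil$. There is an integer $N$, independent of $\gamma\in[0,1]$, with the following property. For every solution, one can remove at most $N$ unit intervals from $[0,\infty)$ so that on each remaining interval:*

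*(a) for all $k$ and all $t\le t'$,*

$$
\big|\kappa_k(t')-e^{-2\gamma(t'-t)}\kappa_k(t)\big|\le\epsilon; \tag{28}
$$

*(b) for each $t$ there are phases $\theta_k$ and centres $z_k$, at least $1/\epsilon$ apart, such that*

$$
\sup_{|s|\le1/\epsilon}\Big\|U(t+s)-\sum_{k\le K}e^{i\theta_k+i\kappa_k(t)^2s}Q_{\kappa_k(t)}(\cdot-z_k)\Big\|_\infty\le\epsilon. \tag{29}
$$

*Proof.* There is $\delta_1>0$ such that (28) and (29) hold whenever $\int_t^{t'+1}D^2\le\delta_1$. Otherwise a sequence of counterexamples would contradict Proposition 4 or Lemma 2. The indices $k>K$ cause no difficulty, because $\kappa_k\le\kappa_{K+1}\le M/(2K+2)+o(1)<\epsilon$ along quiet sequences.

By (8), at most $N=\lceil C/\delta_1\rceil$ points divide $[0,\infty)$ into intervals on which $\int D^2\le\delta_1$. Remove the unit interval preceding each of these points. ∎

For weak loss, the removed intervals are negligible compared with the lifetime $1/\gamma$. Bubbles are present on this time scale whenever $E(0)<0$, since (4) and (5) give $M\kappa_1(t)^2\ge-E(0)-C\gamma t$. Equation (28) is the amplitude law of Ref. [6], now for all the bubbles of an arbitrary solution. By (29), however, these bubbles are nearly at rest.

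When the solvent acts by friction alone, the amplitudes stop changing.

**Theorem 2.** *Let $\gamma=0$ and $\nu_1,\nu_2>0$. For every solution the limits $\eta_k=\lim_{t\to\infty}\kappa_k(t)$ exist. There are functions $z_k(t)$ and $\theta_k(t)$ such that, as $t\to\infty$,*

$$
\Big\|U-\sum_ke^{i\theta_k}Q_{\eta_k}(\cdot-z_k)\Big\|_\infty+\sum_j\Big(\Big\|n_j+2b_j\sum_kQ_{\eta_k}^2(\cdot-z_k)\Big\|+\|p_j\|\Big)\to0. \tag{30}
$$

*The centres of bubbles with positive amplitude separate from one another. For large $t$ each is $C^1$, with $\dot z_k\to0$ and $\int^\infty\dot z_k^2\,dt<\infty$. Moreover,*

$$
2\sum_k\eta_k\le M,\qquad\frac23\sum_k\eta_k^3\ge-E(0). \tag{31}
$$

*In particular, $E(0)<0$ implies $\eta_1^2\ge3|E(0)|/M$.*

*Proof.* By (8), $D(t)\to0$ and $\int_t^\infty D^2\to0$. Proposition 4 is then the Cauchy criterion for $\kappa_k(t)$. Consequently, every subsequence in Lemma 2 has the same amplitudes.

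Suppose that a value $\eta>0$ occurs $r$ times. By Lemmas 1 and 2, at every large time $n$ is locally close to a translate of $-2Q_\eta^2$ near exactly $r$ widely separated points. Near each of them, the function

$$
F(t,x)=\int n(t,z)(Q_\eta^2)'(z-x)\,dz
$$

has a unique zero, at which $F_x=-2\|(Q_\eta^2)'\|^2+o(1)$. The implicit function theorem continues these zeros to $r$ curves of class $C^1$. They satisfy

$$
|\dot z_k|\le C|F_t|\le C(\|p_1\|+\|p_2\|).
$$

Lemma 1 and (6) give the assertions about the velocities.

Set $\theta_k=\arg U(t,z_k)$, and define the parameters arbitrarily at earlier times. The tails of the two series in (30) are bounded by $\sum_{k>K}\eta_k$ and $C\sum_{k>K}\eta_k^{3/2}$. Thus (30) follows from (10), (11) and Lemma 1, applied to arbitrary sequences of times.

The first inequality in (31) comes from Lemma 2. By (11), $\int\rho^2\to\frac43\sum\eta_k^3$. Weak lower semicontinuity near the centres gives $\liminf\|U_z\|^2\ge\frac23\sum\eta_k^3$. The second inequality now follows from (4) and (5). Finally, $\sum\eta_k^3\le\eta_1^2M/2$. ∎

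The lower bound on $\eta_1$ is sharp, since a standing bubble gives equality.

As an application, take as initial state the travelling bubble of Ref. [6], with inverse width $\eta$ and speed $|c|<\min_jv_j$. Put

$$
s_j=\frac{c^2}{v_j^2},\qquad G=\sum_j\frac{b_j}{1-s_j},\qquad\tilde G=\sum_j\frac{b_j(1+s_j)}{(1-s_j)^2}.
$$

Then $U(0)=G^{-1/2}e^{icz/2}Q_\eta$, $n_j=-2b_j\rho/(1-s_j)$ and $p_j=-cn_j$. Direct integration gives

$$
M=\frac{2\eta}{G},\qquad\frac{E(0)}{M}=\frac{c^2}{4}-\eta^2+\frac{2\eta^2\tilde G}{3G}.
$$

By (31), for every positive friction,

$$
\eta^2\Big(3-\frac{2\tilde G}{G}\Big)-\frac{3c^2}{4}\le\eta_1^2\le\frac{\eta^2}{G^2}. \tag{32}
$$

A slowly moving bubble therefore loses its velocity but keeps its amplitude forever, up to a correction of order $c^2$.

Theorem 2 implies $z_k(t)=o(\sqrt t)$, but the positions need not converge. For example, two distant bubbles of equal amplitude and opposite sign give an odd state of negative energy. For the corresponding odd solution $U(t,0)=0$, so by (30) all its bubbles must drift to infinity.

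## VII. Conclusion

We have described the long-time behaviour of the coupled protein-DNA equations in a viscous medium, without a travelling wave assumption and without any restriction on the size of the initial state. Friction on the hydrogen atoms and peptide units organizes the excitation into separated bubbles and makes their velocities vanish. It does not destroy them: each amplitude has a limit, and negative energy guarantees a permanent opening. Exponential decay is due to the loss of excitation. When loss is present, the law $e^{-2\gamma t}$ governs every bubble between boundedly many rearrangements. In this model, therefore, transport at a sustained speed requires a supply of energy.

The proofs use positive friction on both acoustic fields, so they do not cover the damped NLS equation on its own. They give no rate of convergence, and they show that the radiation vanishes in the supremum norm, not that it scatters. Thermal noise, sequence dependence, and states in which the two strands are excited independently remain to be treated.
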